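\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wt}{\widetilde W}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-relativistic limit without macroscopic bounds]{The non-relativistic limit of the Vlasov-Maxwell system without macroscopic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative non-relativistic limit for weak solutions of the Vlasov-Maxwell system, on $\R^3$ and on $\T^3$. Brigouleix and Han-Kwan obtained such a limit under a priori bounds on the density, on a velocity moment and on both fields, with a rate whose exponent decays with time. We remove the assumptions on the moment and on the electric field, replace the density bound by a condition that every bounded distribution function satisfies, and obtain exponents that do not depend on time. As a consequence, for bounded data with polynomial decay in momentum, all DiPerna-Lions solutions converge to the Vlasov-Poisson solution, with no assumption beyond the initial data. If $1/\eps$ is the speed of light, the rate in a truncated Wasserstein distance is $\eps^{2-o(1)}$ for well-prepared fields, and on $\R^3$ it is $\eps^{1-\gamma-o(1)}$ for initial fields of size $\eps^{-\gamma}$ in $L^2$, $0\le\gamma<1$. Examples show that these exponents and the threshold $\gamma=1$ are optimal.
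\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Poisson and Vlasov-Maxwell systems}
We consider one species of charged particles in $\Omega=\R^3$, or in the unit torus $\Omega=\T^3$ with a neutralizing background. We put $\lambda_{\R^3}=0$ and $\lambda_{\T^3}=1$. Let $\eps\in(0,1]$ be the inverse of the speed of light. A particle with momentum $\xi\in\R^3$ has kinetic energy and velocity
\[
e_\eps(\xi)=\frac{\sqrt{1+\eps^2|\xi|^2}-1}{\eps^2},\qquad v(\xi)=\nabla e_\eps(\xi)=\frac{\xi}{\sqrt{1+\eps^2|\xi|^2}} .
\]
With $\rho_\eps=\int f_\eps\,d\xi$ and $j_\eps=\int v f_\eps\,d\xi$, the Vlasov-Maxwell system is
\begin{equation}\label{vm}\tag{VM}
\left\{\begin{aligned}
&\partial_t f_\eps+v\cdot\nabla_x f_\eps+(E_\eps+\eps v\times B_\eps)\cdot\nabla_\xi f_\eps=0,\\
&\eps\partial_tE_\eps=\nabla\times B_\eps-\eps j_\eps,\qquad \nabla\cdot E_\eps=\rho_\eps-\lambda_\Omega,\\
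&\eps\partial_tB_\eps=-\nabla\times E_\eps,\qquad \nabla\cdot B_\eps=0 .
\end{aligned}\right.
\end{equation}
Its formal limit as $\eps\to0$ is the Vlasov-Poisson system
\begin{equation}\label{vp}\tag{VP}
\partial_tf+\xi\cdot\nabla_xf+E\cdot\nabla_\xi f=0,\qquad E=-\nabla\phi=K*\rho,\qquad \rho=\int f\,d\xi,
\end{equation}
where $-K$ is the gradient of the Green function of $-\Delta$ on $\Omega$.

Throughout the paper both systems start from the same probability measure $f^0$, and the initial fields for \eqref{vm} are $E^0_\eps,B^0_\eps\in L^2(\Omega)$. On the torus we always impose, as in \cite{BHK}, the normalization
\begin{equation}\label{norm}
\int\xi\,df^0=0,\qquad \int_{\T^3}E^0_\eps\,dx=0 .
\end{equation}

\subsection{The non-relativistic limit}
For classical solutions the limit was justified by Asano-Ukai \cite{AU}, Degond \cite{De} and Schaeffer \cite{Sc}, the last with the rate $O(\eps)$. For smooth compactly supported $f^0$ and matched fields, Bauer and Kunze \cite{BK} computed the correction of order $\eps^2$ on a short time interval. Long times are studied near stable equilibria in \cite{HNR}, and for the linearized system in \cite{Sm}. Bostan \cite{Bo} proved qualitative convergence of weak solutions for boundary value problems.

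The closest result to ours is the main theorem of Brigouleix and Han-Kwan \cite{BHK}. They take a solution of \eqref{vp} with bounded density and finite fourth moment, and measure-valued solutions of \eqref{vm} whose fields are bounded, continuous and locally $BV$ in $x$. With $A_\eps$ the vector potential in the Coulomb gauge and $m_\alpha=\int|v|^\alpha f_\eps\,d\xi$, they assume that on $[0,T]$
\begin{equation}\label{bhk}
\begin{gathered}
\|\rho_\eps\|_{L^\infty}\le C_0,\qquad \|m_\alpha\|_{L^\infty}\le C_0\eps^{-\beta},\\
\|\eps\partial_tA_\eps\|_{L^2}\le C_0\eps^{-\gamma_1},\qquad \|B_\eps\|_{L^2}\le C_0\eps^{-\gamma_2},
\end{gathered}
\end{equation}
where $\alpha,\beta,\gamma_1,\gamma_2\in[0,1)$ and $\kappa_0=\min(\alpha-\beta-2\gamma_2,\,1-\gamma_1-\gamma_2)>0$. They conclude that, for small $\eps$,
\begin{equation}\label{bhkrate}
W_2(f_\eps(t),f(t))\le\big(C(1+T)^2\eps^{\kappa_0}\big)^{\exp(-C(1+T)^2)} .
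\end{equation}
The first two bounds in \eqref{bhk} concern the unknown solution, and they are not available for the global weak solutions of DiPerna and Lions \cite{DL}.

Our aim is a weak-strong version of this theorem, in which a bounded density is required of the limit only. We follow the particles of \eqref{vm} only while they are close to their Vlasov-Poisson counterparts. Such particles have controlled momenta, so that a bound on $f_\eps$ can play the part of a bound on $\rho_\eps$. The other particles act on them only in proportion to their mass.

\subsection{Main results}
We first describe the solutions under consideration. Probability measures are endowed with the narrow topology, and $\jb\xi=(1+|\xi|^2)^{1/2}$.

\begin{Def}\label{defvm}
Let $\sigma\in[0,3]$ and $M,T>0$. A weak solution of class $(\sigma,M)$ is a distributional solution $(f_\eps,E_\eps,B_\eps)$ of \eqref{vm} on $[0,T]$ such that:
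\begin{itemize}
\item $f_\eps$ is a continuous curve of probability measures with $\sup_t\int|\xi|\,df_\eps(t)<\infty$, and $E_\eps,B_\eps$ are weakly continuous with values in $L^2(\Omega)$;
\item for each $t$ we have $f_\eps(t)=f_\eps(t,x,d\xi)\,dx$ and, for almost every $x$,
\begin{equation}\label{H}
f_\eps\big(t,x,\{|\xi-\xi_0|<R\}\big)\le MR^\sigma\qquad\text{for all }\xi_0\in\R^3,\ R\ge1 .
\end{equation}
\end{itemize}
\end{Def}

For $\sigma=0$, condition \eqref{H} says that $\rho_\eps\le M$. For $\sigma=3$ it holds with $M=\frac{4\pi}3\|f^0\|_{L^\infty}$ as soon as $f_\eps\le\|f^0\|_{L^\infty}$.

\begin{Def}\label{defvp}
A continuous curve of probability measures $f$ which solves \eqref{vp} in the sense of distributions on $[0,T]$ is $\sigma$-suitable if
\[
\int\jb\xi^q\,df^0<\infty,\qquad \sup_{t\le T}\Big\|\int\jb\xi^k f(t,\cdot,d\xi)\Big\|_{L^\infty(\Omega)}<\infty ,
\]
where $q\ge4$, and where $k=0$ if $\sigma=0$, while $2\sigma<k\le q$ if $\sigma>0$.
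\end{Def}

For $\sigma=0$ and $q=4$ these are the conditions of \cite{BHK}. Besides the Wasserstein distance $W_2$, we use the truncated distances
\[
\Wt_p(\mu,\nu)=\inf_\pi\Big(\int\min(1,|z-z'|)^p\,d\pi(z,z')\Big)^{1/p},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. We set
\[
b_\eps=\sup_{t\le T}\|B_\eps(t)\|_{L^2},\qquad \delta_\eps=\eps b_\eps+\eps^2,\qquad L_\eps=\exp\big(C(1+\sqrt{|\log\eps|})\big).
\]
Note that $L_\eps$ grows more slowly than any negative power of $\eps$.

\begin{Thm}\label{theo1}
Let $f$ be $\sigma$-suitable, and let $1\le p<p_*:=2q/(q+2+\sigma)$. There is a constant $C$, depending only on $f$ and $\sigma,M,T,k,q,p$, such that for all $\eps\in(0,1]$ every weak solution of class $(\sigma,M)$ satisfies
\begin{equation}\label{main}
\sup_{t\le T}\Wt_p(f_\eps(t),f(t))\le L_\eps\Big(\delta_\eps+\lambda_\Omega\frac{\delta_\eps^p}{\eps}\Big).
\end{equation}
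Moreover:
\begin{enumerate}
\item[(i)] If $\sigma=0$, then $\sup_{t\le T}\Wt_{4/3}(f_\eps(t),f(t))\le L_\eps(\delta_\eps+\lambda_\Omega\,\eps b_\eps^2)$.
\item[(ii)] Suppose that $\sigma=0$, $b_\eps\le C_0\eps^{-\gamma}$ and $\sup_t\|m_\alpha\|_{L^\infty}\le C_0\eps^{-\beta}$, where $\alpha\le1$, $\beta,\gamma\ge0$ and $\kappa:=\alpha-\beta-2\gamma>0$. Then there are $\eps_0,C>0$, depending also on $C_0$ and $\kappa$, such that
\[
\sup_{t\le T}W_2(f_\eps(t),f(t))\le C\eps^{\kappa/2}\qquad\text{for }\eps\le\eps_0 .
\]
\item[(iii)] If $f^0$ has compact support and $\nabla E\in L^\infty((0,T)\times\Omega)$, then \eqref{main} holds for all $p\in[1,2]$, with a constant $C$ in place of $L_\eps$.
\end{enumerate}
\end{Thm}

The second result has no a priori assumption. For bounded $f^0$, we call \emph{energy solution} a weak solution in the sense of Definition~\ref{defvm} such that $f_\eps\le\|f^0\|_{L^\infty}$ and
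\begin{equation}\label{energy}
\mathcal E(t):=\int e_\eps\,df_\eps(t)+\tfrac12\|E_\eps(t)\|_{L^2}^2+\tfrac12\|B_\eps(t)\|_{L^2}^2\le\mathcal E(0)\qquad\text{for }t\in[0,T].
\end{equation}

\begin{Thm}\label{theo2}
Assume that $\jb\xi^{16}f^0\in L^1\cap L^\infty$, let $f$ be the global solution of \eqref{vp} with bounded density, and put
\[
w_\eps=\big(\|E^0_\eps-E(0)\|_{L^2}^2+\|B^0_\eps\|_{L^2}^2\big)^{1/2}.
\]
For each $T>0$ there is $C=C(f^0,T)$ such that, for all $\eps\in(0,1]$ and $t\le T$, every energy solution satisfies
\begin{align}
\Wt_{3/2}(f_\eps(t),f(t))&\le L_\eps\big(\eps w_\eps+\eps^2+\lambda_\Omega\,\eps^{1/2}w_\eps^{3/2}\big),\label{t2a}\\
\big(\|E_\eps(t)-E(t)\|_{L^2}^2+\|B_\eps(t)\|_{L^2}^2\big)^{1/2}&\le2w_\eps+L_\eps\,\eps.\label{t2b}
\end{align}
If $f^0\in C^1_c$, then $L_\eps$ can be replaced by $C$, and
\begin{equation}\label{t2c}
\Wt_2(f_\eps(t),f(t))\le C\big(\eps w_\eps+\eps^2+\lambda_\Omega\,\eps w_\eps^2\big).
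\end{equation}
\end{Thm}

Neither of the terms $\eps w_\eps$ and $\eps^2$ can be improved in general.

\begin{Thm}\label{theo3}
\begin{enumerate}
\item[(a)] Let $\Omega=\R^3$, and let $f^0\in C^1_c$ be supported in $\{|x|\le1,\,|\xi|\le1\}$. There are $U\in C_c^\infty(\R^3;\R^3)$ and $c,N_0>0$ such that, if $5\eps\le T$ and $N_0\le N\le1/\eps$, every energy solution with $E^0_\eps=E(0)$ and $B^0_\eps=N\nabla\times U$ satisfies
\[
\Wt_1(f_\eps(5\eps),f(5\eps))\ge c\,\eps N .
\]
\item[(b)] Let $\Omega=\T^3$. There are $f^0\in C_c^\infty$, $c>0$ and smooth energy solutions with $w_\eps=0$ such that $\sup_{t\le T}\Wt_1(f_\eps(t),f(t))\ge c\,\eps^2$ for small $\eps$.
\end{enumerate}
\end{Thm}

\subsection{Comments on the theorems}\mbox{}

\medskip\noindent{\bf 1.}
The solutions considered in \cite{BHK} are of class $(0,C_0)$, so Theorem~\ref{theo1}(ii) contains \eqref{bhkrate}. It needs neither $\gamma_1$ nor the regularity of the fields, and its exponent does not depend on $T$. This answers the question, raised in \cite{BHK}, of whether the rate can be improved. By (i), convergence persists without the bound on $m_\alpha$. The admissible range is then $\gamma_2<1/2$ on $\T^3$ and $\gamma_2<1$ on $\R^3$, whereas $\kappa_0>0$ forces $\gamma_2<1/2$.

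\medskip\noindent{\bf 2.}
To our knowledge, Theorem~\ref{theo2} is the first convergence rate for DiPerna-Lions solutions. It holds on every finite time interval and does not depend on how the solution was constructed. On $\R^3$ and for $f^0\in C^1_c$, the condition $\eps w_\eps\to0$ suffices for convergence, and Theorem~\ref{theo3}(a) shows that $w_\eps=O(1/\eps)$ does not suffice for convergence uniformly in time.

\medskip\noindent{\bf 3.}
There are three limitations. Outside case (ii), the distance is truncated; it metrizes narrow convergence but does not control moments. We do not know whether the factor $L_\eps$ is necessary for rough data. We do not know either whether the terms carrying $\lambda_\Omega$, which come from the mean current on the torus, are necessary.

\medskip\noindent{\bf 4.}
The comparison of coupled trajectories goes back to Dobrushin \cite{Do} and Loeper \cite{Lo}. We use the canonical momentum, as Sospedra-Alfonso and Agueh \cite{SA} did for the Vlasov-Darwin system; it replaces the integration by parts in time of \cite{BHK}. The loss $\exp(C\sqrt{|\log\eps|})$ is the one found for \eqref{vp} by Holding-Miot \cite{HM} and Iacobelli \cite{Ia}. Logarithmic weights on positions appear in \cite{Ia} and in Lazarovici-Pickl \cite{LaP}, who also use a truncated functional. The superposition principle was applied to \eqref{vp} in \cite{ACF}, and Section~\ref{sec4} uses a modulated energy in the spirit of \cite{Br}. The main new ingredient is Lemma~\ref{coulomb}. It is related to the kernel estimates of \cite{Mi,HM}, but it needs a bounded density for one of the two solutions only. In dimension one, a weak-strong estimate for \eqref{vp} is due to Hauray \cite{Ha}.

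\subsection{The Cauchy problem: a short review}\label{cauchy}
Suppose that $f^0\in L^1\cap L^\infty$ has a finite momentum moment of order greater than $7$. Then \eqref{vp} has a global bounded weak solution whose moment of order $7$ is bounded on finite time intervals. This is due to Lions-Perthame \cite{LiP} on $\R^3$ and to Pallard \cite{Pa} on $\T^3$. If $f^0\in C^1_c$, there is a global classical solution with $\nabla E$ bounded on finite time intervals \cite{Pf,BR}. Solutions with bounded density are unique \cite{Lo}.

On $\R^3$, global energy solutions of \eqref{vm} exist for all bounded finite-energy data satisfying the constraints \cite{DL,Re}. The properties stated in \cite{Re} for almost every time extend to all times by weak continuity and finite speed of propagation. The recent preprint \cite{OA} establishes global classical solutions on $\R^3$ for large smooth data, at a fixed speed of light. We do not use that result.

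\subsection{Organization of the paper}
Section~\ref{sec2} collects classical facts. Theorems~\ref{theo1}, \ref{theo2} and~\ref{theo3} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5} respectively. The constant $C$, including the one in $L_\eps$, may change from line to line. It never depends on $\eps$ or on the solution of \eqref{vm}.

\section{Notations and classical results}\label{sec2}

On the torus, $|z|$ is the distance from $z$ to $0$, and $\bar h$ is the mean of a function $h$. On $\R^3$ we set $\bar h=0$. We write $h^\perp$ for the divergence-free, mean-free part of a vector field $h$.

The distance $\Wt_p$ is nondecreasing in $p$ and at most $1$. For bounded Lipschitz $\varphi$,
\begin{equation}\label{dual}
\Big|\int\varphi\,d(\mu-\nu)\Big|\le\big(2\|\varphi\|_{L^\infty}+\operatorname{Lip}\varphi\big)\Wt_1(\mu,\nu).
\end{equation}
The kernel $K$ is odd, and
\begin{equation}\label{K}
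|K(z)|\le\frac C{|z|^2},\qquad |K(z+h)-K(z)|\le\frac{C|h|}{|z|^3}\quad\text{if }|h|\le\frac{|z|}2 .
\end{equation}
The map $v$ is $1$-Lipschitz, and
\begin{equation}\label{v}
\begin{gathered}
|v(\xi)|\le\min(|\xi|,1/\eps),\qquad |v(\xi)-\xi|\le\min(\eps|\xi|^2,\eps^2|\xi|^3),\\
0\le\tfrac12|\xi|^2-e_\eps(\xi)\le\eps^2|\xi|^4 .
\end{gathered}
\end{equation}

\begin{Thm}[Superposition principle, {\cite[Section 3]{AC}}]\label{super}
Let $(\mu_t)_{t\le T}$ be a narrowly continuous curve of probability measures on $\R^n$ solving $\partial_t\mu+\nabla\cdot(\mathbf b\mu)=0$, where $\mathbf b$ is Borel and
\[
\int_0^T\!\!\int\frac{|\mathbf b(t,z)|}{1+|z|}\,d\mu_t(z)\,dt<\infty .
\]
Then there is a probability measure on continuous paths under which almost every path is an absolutely continuous integral curve of $\mathbf b$, and the position at time $t$ has law $\mu_t$ for every $t$.
\end{Thm}

This also holds on $\T^3\times\R^3$, as one sees by embedding $\T^3$ in $\R^6$.

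\begin{Thm}[Loeper \cite{Lo}; see also {\cite[Section 2]{BHK}}]\label{loeper}
Let $\nu_1,\nu_2$ be bounded, compactly supported, nonnegative densities on $\Omega$ with the same mass. For every coupling $\pi$ of $\nu_1$ and $\nu_2$,
\[
\|K*(\nu_1-\nu_2)\|_{L^2}^2\le\max_i\|\nu_i\|_{L^\infty}\int|x-y|^2\,d\pi(x,y).
\]
\end{Thm}

If $f$ is $\sigma$-suitable, then $\rho$ is bounded, so $E$ is bounded and log-Lipschitz. Thus $\dot X=\Xi$, $\dot\Xi=E(t,X)$ has a unique flow $(X,\Xi)(t,x,\xi)$, and by Theorem~\ref{super} this flow pushes $f^0$ forward to $f(t)$. Since $|\Xi(t)-\xi|\le C$, the moments of $f^0$ are propagated. Since $K$ is odd, $\int\xi\,df(t)$ is constant.

\section{Proof of Theorem~\ref{theo1}}\label{sec3}

We write $b,\delta$ for $b_\eps,\delta_\eps$. We may assume that $\delta\le1$: otherwise the bounds on $\Wt_p$ are trivial, and in (ii) we have $\delta\to0$. When $\sigma=0$ we also allow $p=p_*$. We call \emph{regular case} the setting of (iii), and in that case we take $p=2$. The smaller values of $p$ then follow, because $\Wt_p\le\Wt_2$ and $\delta^2\le\delta^p$.

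\subsection{Lagrangian formulation in the canonical momentum}
Let $m=\int|\xi|f_\eps(t,x,d\xi)$. By \eqref{H}, $\rho_\eps\le MR^3+m/R$ for $R\ge1$. Taking $R=\max(1,m^{1/4})$ gives
\begin{equation}\label{43}
\|\rho_\eps(t)\|_{L^{4/3}}^{4/3}\le C\Big(1+\int|\xi|\,df_\eps(t)\Big).
\end{equation}
Define
\[
A=\nabla\times(-\Delta)^{-1}(B_\eps-\bar B_\eps),\qquad H=|\nabla A|+|\bar B_\eps| .
\]
Define $a(t)\in\R^3$ by $\ddot a=\bar E_\eps$ and $a(0)=\dot a(0)=0$; thus $a=0$ on $\R^3$. Faraday's law gives $\eps\partial_tA=-E_\eps^\perp$. With Gauss's law and the Sobolev inequality, we obtain
\begin{equation}\label{pot}
E_\eps=K*\rho_\eps-\eps\partial_tA+\ddot a,\quad B_\eps=\nabla\times A+\bar B_\eps,\quad \|H\|_{L^2}+\|A\|_{L^6}\le Cb .
\end{equation}
We fix Borel representatives of these fields. They will only be evaluated at random points with absolutely continuous law, so the choice does not matter.

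Let $g(t)$ be the image of $f_\eps(t)$ under
\[
(x,\xi)\mapsto(x,\zeta)=\big(x,\ \xi+\eps A(t,x)-\dot a(t)\big).
\]
Condition \eqref{H} is invariant under translations in momentum, so $g$ satisfies it too.

\begin{Lem}\label{lemg}
The curve $g$ is narrowly continuous and solves
\begin{equation}\label{eqg}
\partial_tg+\nabla_x\cdot(Vg)+\nabla_\zeta\cdot\big((K*\rho_\eps+\mathcal R)g\big)=0,
\end{equation}
where
\[
V=v(\zeta-\eps A+\dot a),\qquad \mathcal R=\eps\sum_iV_i\nabla A_i+\eps V\times\bar B_\eps,\qquad |\mathcal R|\le\eps|V|H .
\]
Theorem~\ref{super} applies to this equation.
\end{Lem}

\begin{proof}
Let $\psi\in C^1_c$ and $h,h'\in\R^3$. By \eqref{H},
\begin{equation}\label{shift}
\begin{gathered}
\int|\psi(x,\xi+h)|\,f_\eps(t,x,d\xi)\le C_\psi,\\
\int|\psi(x,\xi+h)-\psi(x,\xi+h')|\,f_\eps(t,x,d\xi)\le C_\psi|h-h'| .
\end{gathered}
\end{equation}
Let $A_n$ be a mollification of $A$ in $x$. It is $C^1$ in $(t,x)$, and $A_n\to A$ in $L^2_{\rm loc}$ uniformly in $t$. By \eqref{shift}, $\int\psi\,dg(t)$ is the uniform limit of the continuous functions $\int\psi(x,\xi+\eps A_n-\dot a)\,df_\eps(t)$. Hence $g$ is narrowly continuous.

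Now take $\varphi\in C_c^\infty$, and test the Vlasov equation with $\varphi(t,x,\xi+\eps A_n-\dot a)$. This gives
\[
\iint\Big[\partial_t\varphi+v\cdot\nabla_x\varphi+\big(E_\eps+\eps v\times B_\eps+\eps\partial_tA_n+\eps(v\cdot\nabla)A_n-\ddot a\big)\cdot\nabla_\zeta\varphi\Big]df_\eps\,dt=0 .
\]
The derivatives of $A_n$ converge in $L^2_{t,x}$. By \eqref{shift} and $|v|\le1/\eps$, the $\xi$-integrals which they multiply are bounded, have compact support in $(t,x)$, and converge in $L^2_{t,x}$. So we may let $n\to\infty$. Then \eqref{pot} and the identity $v\times(\nabla\times A)+(v\cdot\nabla)A=\sum_iv_i\nabla A_i$ give \eqref{eqg}.

Finally, $|V|\le1/\eps$ and $|K*\rho_\eps+\mathcal R|\le|K*\rho_\eps|+H\in L^\infty_tL^2_x$. It remains to see that $\ell=\int\jb\zeta^{-1}g(t,x,d\zeta)$ belongs to $L^\infty_tL^2_x$. We have $\ell\le\rho_\eps$, and a dyadic decomposition gives $\ell\le CR^2+\rho_\eps/R$ for $R\ge1$. Hence $\ell\le C\rho_\eps^{2/3}$, and \eqref{43} concludes.
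\end{proof}

Let $(X_\eps,P)$ be the random integral curve given by Theorem~\ref{super}, with probability $\Pb$ and expectation $\Ex$. Put
\[
\Xi_\eps=P-\eps A(t,X_\eps)+\dot a .
\]
Then $(X_\eps,\Xi_\eps)(t)$ has law $f_\eps(t)$. Let $(X,\Xi)$ be the Vlasov-Poisson trajectory starting from $(x,\xi):=(X_\eps,\Xi_\eps)(0)$; at time $t$ it has law $f(t)$. We can write
\[
X_\eps=X+a+Y,\qquad Y(t)=\int_0^t\big(v(\Xi_\eps)-\Xi-\dot a\big)\,ds .
\]
From now on $A$ and $H$ are evaluated at $(t,X_\eps(t))$ unless otherwise indicated.

Let $T_*$ be the largest time in $(0,T]$ such that $|\dot a|\le1$ on $[0,T_*]$. On $\R^3$, $T_*=T$. On $[0,T_*]$, comparing $v(\Xi_\eps)$ with $v(\Xi+\dot a)$ and using \eqref{v}, we get
\begin{align}
|\dot Y|&\le|P-\Xi|+\eps|A|+C\min\big(\eps\jb\Xi^2,\eps^2\jb\Xi^3\big),\label{dY}\\
|\dot P-\dot\Xi|&\le|F|+\eps H|v(\Xi_\eps)|,\qquad F:=K*\rho_\eps(X_\eps)-K*\rho(X).\label{dP}
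\end{align}

\subsection{Estimate on the truncated distance between the trajectories}
Set $\omega=1+\sqrt{2|\log\eps|}$, except in the regular case, where $\omega=1$. Define
\[
d=\omega|Y|+|P-\Xi|,\qquad G=G_t=\{d(t)<1\},\qquad D(t)=\Ex\min(1,d(t))^p .
\]
Then $\Pb(G^c)\le D$. On $G$, for $t\le T_*$,
\begin{equation}\label{onG}
\jb P\le2\jb\Xi,\qquad |v(\Xi_\eps)|\le3\jb\Xi+\eps|A| .
\end{equation}
In the next three lemmas, $t\le T_*$ is fixed.

\subsubsection{Estimate on the magnetic and relativistic terms}

\begin{Lem}\label{source}
We have
\[
\Ex\,\one_G\Big[(\eps H\jb\Xi)^p+(\eps|A|)^p+\eps^2H|A|+\eps^{2p}\jb\Xi^{3p}\Big]\le C\delta^p .
\]
\end{Lem}

\begin{proof}
If $\sigma=0$, let $\tau=0$. Otherwise let $\tau>\sigma$ be close enough to $\sigma$. In both cases
\[
2\tau\le q,\qquad p(2+\tau)\le q(2-p),
\]
and \eqref{H} gives $\int\jb\zeta^{-\tau}g(t,y,d\zeta)\le C$ for almost every $y$. By \eqref{onG}, every function $h$ on $\Omega$ satisfies $\Ex\,\one_G|h(X_\eps)|\jb\Xi^{-\tau}\le C\|h\|_{L^1}$. For $1\le s<r$ and $l\ge0$, H\"older's inequality then yields
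\[
\Ex\,\one_G|h(X_\eps)|^s\jb\Xi^l\le C\|h\|_{L^r}^s\Big(\Ex\jb\Xi^{\frac{lr+\tau s}{r-s}}\Big)^{1-s/r}.
\]
We apply this with $(h,r,s,l)$ equal to
\[
(H,2,p,p),\qquad (|A|,6,p,0),\qquad (H|A|,\tfrac32,1,0).
\]
The moments that appear have orders $\frac{p(2+\tau)}{2-p}$, $\frac{\tau p}{6-p}$ and $2\tau$, all at most $q$. By \eqref{pot}, the first two terms contribute $C(\eps b)^p$. The third contributes $C(\eps b)^2\le C\delta^p$. For the last term, note that $3p\le6q/(q+2)\le q$.

In the regular case $\Xi$ is bounded, so $\Ex\,\one_G|h(X_\eps)|\le C\|h\|_{L^1}$ and the bounds are immediate.
\end{proof}

\subsubsection{Estimate on the Coulomb force}

\begin{Lem}\label{near}
For every event $S\subset G$ and every $y\in\Omega$,
\[
\Ex\,\one_S\big(|y-X_\eps|^{-2}+|y-X|^{-2}\big)\le C\big(\Ex\,\one_S\jb\Xi^k\big)^{1/3}.
\]
\end{Lem}

\begin{proof}
Let $r>0$. The part of $S$ where $|y-X_\eps|\jb\Xi^{k/2}\ge r$ contributes at most $r^{-2}\Ex\,\one_S\jb\Xi^k$ to the first term. On the remaining part, $|y-X_\eps|<r$. If $\sigma=0$, this part contributes at most $Cr$, since $\rho_\eps\le M$. If $\sigma>0$, then \eqref{onG} gives $|P|<2(r/|y-X_\eps|)^{2/k}$ on this part. By \eqref{H}, its contribution is at most
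\[
C\int_{|y-y'|<r}\frac1{|y-y'|^2}\Big(\frac r{|y-y'|}\Big)^{2\sigma/k}dy'\le Cr,
\]
because $2\sigma<k$. We conclude by optimizing in $r$. The term with $X$ is treated as in the case $\sigma=0$, since $\rho$ is bounded.
\end{proof}

\begin{Lem}\label{coulomb}
We have $\Ex\,\one_Gd^{p-1}|F|\le C\omega\,(D+\eps^{2p})$.
\end{Lem}

\begin{proof}
We leave the regular case to the end. Let primes denote an independent copy of the trajectories. Put
\[
z=X-X',\qquad z_\eps=X_\eps-X_\eps'=z+Y-Y' .
\]
Then $F=\Ex'[K(z_\eps)-K(z)]$, and we have to bound
\[
\Ex\Ex'\big[\one_Gd^{p-1}|K(z_\eps)-K(z)|\big].
\]
We split according to whether $d'\ge1$ or $d'<1$.

\emph{The part $d'\ge1$.} We use $d^{p-1}\le1$, bound $K(z_\eps)$ and $K(z)$ separately, and integrate first in the unprimed variables. By Lemma~\ref{near} with $S=G$, and since $k\le q$, this part is at most $C\Pb(G^c)\le CD$.

\emph{The part $d'<1$.} We replace $d^{p-1}$ by $\max(d,d')^{p-1}$. The integrand becomes symmetric in the two copies, so this part is at most
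\[
2\,\Ex\Big[\one_Gd^{p-1}\,\Ex'\big[\one_{\{d'\le d\}}|K(z_\eps)-K(z)|\big]\Big].
\]
Fix the unprimed trajectory. If $d=0$ the inner expectation vanishes, so assume $0<d<1$ and put $r=4d/\omega$. On $\{d'\le d\}$ we have $|z_\eps-z|\le r/2$. By \eqref{K} and $\rho\in L^1\cap L^\infty$, the region $|z|>r$ contributes at most
\[
Cr\int_{|X-y|>r}\frac{\rho(t,y)}{|X-y|^3}\,dy\le Cr\big(1+\log^+(1/r)\big)
\]
to the inner expectation. The remaining region $S'=\{d'\le d,\ |X-X'|\le r\}$ is contained in $G'$, and Definition~\ref{defvp} gives $\Ex'\one_{S'}\jb{\Xi'}^k\le Cr^3$. By Lemma~\ref{near}, with $y=X_\eps$ and with $y=X$, this region contributes at most $Cr$. Altogether, the part $d'<1$ is at most
\[
\frac C\omega\,\Ex\Big[\one_Gd^p\Big(1+\log\omega+\log\frac1d\Big)\Big].
\]
The function $s^p\log(1/s)$ increases on $(0,e^{-1}]$. Distinguishing $s\ge e^{-\omega^2}$ from $s<e^{-\omega^2}$, we find
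\[
s^p\log(1/s)\le\omega^2\big(s^p+e^{-p\omega^2}\big)\qquad\text{for }0<s<1 .
\]
Since $e^{-\omega^2}\le\eps^2$, the estimate follows.

\emph{The regular case.} Let $\widetilde X=X+Y=X_\eps-a$. Let $\nu_1,\nu_2$ be the images of $\one_G\Pb$ under $X$ and $\widetilde X$, and let $\nu_1^c,\nu_2^c$ be those of $\one_{G^c}\Pb$. The measures $\nu_1,\nu_2$ have compact support and bounded densities; for $\nu_2$ this follows from \eqref{H} and \eqref{onG}. They have a coupling with quadratic cost at most $D$. We write
\[
F=\big(E(\widetilde X)-E(X)\big)+K*(\nu_2-\nu_1)(\widetilde X)+K*(\nu_2^c-\nu_1^c)(\widetilde X).
\]
The first term contributes at most $CD$ to $\Ex\,\one_Gd|F|$, because $E$ is Lipschitz. By Theorem~\ref{loeper}, the second contributes at most $CD^{1/2}\|K*(\nu_2-\nu_1)\|_{L^2}\le CD$. The third contributes at most $2\Pb(G^c)\,\||K|*\nu_2\|_{L^\infty}\le CD$.
\end{proof}

\subsubsection{The Gr\"onwall argument}
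Almost surely, $\min(1,d)^p$ is absolutely continuous in time, and its derivative vanishes at almost every time at which $d\ge1$. We use \eqref{dY}, \eqref{dP}, \eqref{onG} and the inequality $d^{p-1}s\le d^p+s^p$. They show that on $[0,T_*]$ this derivative is at most
\[
C\one_G\Big[\omega\Big(d^p+(\eps|A|)^p+\eps^{2p}\jb\Xi^{3p}+(\eps H\jb\Xi)^p\Big)+\eps^2H|A|+d^{p-1}|F|\Big].
\]
Initially $d=\eps|A(0,x)|$ and $\rho(0)$ is bounded, so $D(0)\le C\delta^p$. Lemmas~\ref{source} and~\ref{coulomb} give
\[
D(t)\le C\delta^p+C\omega\int_0^t\big(D(s)+\delta^p\big)\,ds .
\]
Therefore
\begin{equation}\label{D}
D(t)^{1/p}\le L_\eps\delta\qquad\text{for }t\le T_* .
\end{equation}
In the regular case $\omega=1$, so that $L_\eps$ may be replaced by $C$, here and below.

\subsection{Final estimate}
On $G$ we have $|X_\eps-X|+|\Xi_\eps-\Xi|\le d+\eps|A|+|a|+|\dot a|$. By \eqref{D} and Lemma~\ref{source},
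\begin{equation}\label{Wa}
\Wt_p(f_\eps(t),f(t))\le L_\eps\delta+|a(t)|+|\dot a(t)|\qquad\text{for }t\le T_* .
\end{equation}
On $\R^3$ this proves \eqref{main} and (iii). It also proves (i), on taking $q=4$ and $p=p_*=4/3$.

On $\T^3$ it remains to estimate $a$. By \eqref{norm}, $\Ex\,\Xi=0$ and $\ddot a(0)=0$. The mean of Amp\`ere's law reads
\[
\dddot a=-\Ex\,v(\Xi_\eps)=-\dot a-\Ex\dot Y .
\]
Hence $\dot a(t)=-\int_0^t\sin(t-s)\,\Ex\dot Y(s)\,ds$, and
\begin{equation}\label{a}
\sup_{t\le T_*}(|a|+|\dot a|)\le C\eta,\qquad \eta:=\sup_{t\le T_*}\Ex|\dot Y| .
\end{equation}
If $T_*<T$, then $|\dot a(T_*)|=1$, so that $C\eta\ge1\ge\Wt_p$. In all cases, therefore,
\begin{equation}\label{Weta}
\sup_{t\le T}\Wt_p(f_\eps(t),f(t))\le L_\eps\delta+C\eta .
\end{equation}
By \eqref{dY}, \eqref{D} and Lemma~\ref{source}, $\Ex\,\one_G|\dot Y|\le L_\eps\delta$. On $G^c$ we use
\[
|\dot Y|\le\frac1\eps+|\Xi|+1\le\frac3\eps+\eps^3|\Xi|^4 .
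\]
This gives $\eta\le L_\eps\delta+3\sup_{[0,T_*]}D/\eps+C\eps^3$. Together with \eqref{D} and \eqref{Weta}, it proves \eqref{main} and (iii).

\subsection{The case of a bounded density}
Let $\sigma=0$, $q=4$ and $p=4/3$. Now $K*\rho_\eps$ is bounded, and the law of $X_\eps$ has density at most $M$.

\subsubsection{Proof of (i) on the torus}
We need a better bound on $\Ex\,\one_{G^c}|\dot Y|$. Put
\[
I=\int_0^T\eps H\,dt,\qquad J=\eps|A(0,x)|+\int_0^T\eps^2H|A|\,dt .
\]
By \eqref{pot}, $\Ex I^2\le C\eps^2b^2$ and $\Ex J\le C\delta$. On $[0,T_*]$ we have $|v(\Xi_\eps)|\le|P|+1+\eps|A|$, and so
\[
|\dot P|\le C+\eps H(|P|+1)+\eps^2H|A| .
\]
On $\{I\le1\}$, Gr\"onwall's lemma gives $|P|\le C(\jb\xi+J)$, hence $|\dot Y|\le C(\jb\xi+J)+\eps|A|$. On $\{I>1\}$ we use $|\dot Y|\le1/\eps+C\jb\xi$. By the Chebyshev and H\"older inequalities,
\[
\Ex\,\one_{G^c}|\dot Y|\le\frac{\Pb(I>1)}\eps+C\,\Ex\,\one_{G^c}\jb\xi+C\delta\le C\eps b^2+CD^{3/4}+C\delta .
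\]
By \eqref{D}, $D^{3/4}\le L_\eps\delta$. Thus $\eta\le L_\eps\delta+C\eps b^2$, and \eqref{Weta} gives (i).

\subsubsection{Proof of (ii)}
Since $\eps^2|v|^2\le\eps^\alpha|v|^\alpha$, along the trajectories we have
\[
\Ex|\mathcal R|^2\le\eps^\alpha\|m_\alpha\|_{L^\infty}\|H\|_{L^2}^2\le C\eps^\kappa .
\]
Moreover $\delta\le C\eps^{1-\gamma}$ and $\kappa\le1-2\gamma$, so that $\frac43(1-\gamma)\ge\kappa+\frac13$. By \eqref{D}, we get $D+\delta^2+\eps^2\le C\eps^\kappa$ on $[0,T_*]$.

Both Coulomb fields are bounded, so
\[
|P-\Xi|\le C+\Theta,\qquad \Theta:=\eps|A(0,x)|+\int_0^T|\mathcal R|\,dt,\qquad \Ex\Theta^2\le C\eps^\kappa .
\]
We use this bound on $G^c$, and $|P-\Xi|^2\le d^{4/3}$ on $G$. We obtain
\[
\Ex|P-\Xi|^2\le CD+2\Ex\Theta^2\le C\eps^\kappa\qquad\text{on }[0,T_*].
\]
By \eqref{dY} and the bound on the fourth moment, $\Ex|\dot Y|^2\le C\eps^\kappa$, and hence $\Ex|Y|^2\le C\eps^\kappa$. On the torus, \eqref{a} gives $|a|+|\dot a|\le C\eps^{\kappa/2}$, so that $T_*=T$ for small $\eps$. Finally,
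\[
W_2(f_\eps(t),f(t))^2\le\Ex|a+Y|^2+\Ex|P-\Xi-\eps A+\dot a|^2\le C\eps^\kappa .
\]
This completes the proof of Theorem~\ref{theo1}. \qed

\section{Energy solutions: proof of Theorem~\ref{theo2}}\label{sec4}

\subsection{The Vlasov-Poisson solution}
Let $f$ be the solution recalled in Section~\ref{cauchy}. It is bounded and its moment of order $7$ is bounded, so $\rho\in L^\infty(0,T;L^1\cap L^{10/3})$. Hence $E$ is bounded and $\nabla E\in L^\infty(0,T;L^{10/3})$. By the DiPerna-Lions theory \cite{DLode}, $f$ is constant along the flow of $(\xi,E)$. Along this flow the momentum changes by at most $T\|E\|_{L^\infty}$, so $f\le C\jb\xi^{-16}$.

Thus $f$ is $3$-suitable with $k=7$ and $q=16$, and $p_*=32/21>3/2$. Theorem~\ref{theo1} applies with $p=3/2$ to every energy solution. If $f^0\in C_c^1$, part (iii) applies as well.

The potential $\phi$ is bounded and Lipschitz in $x$. The current $j=\int\xi f\,d\xi$ is bounded in $L^1\cap L^\infty$, and $-\partial_tE$ is its gradient part. Hence
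\[
\frac d{dt}\frac12\|E\|_{L^2}^2=-\int j\cdot E\,dx=-\frac d{dt}\int\frac{|\xi|^2}2\,df ,
\]
so the energy of $f$ is conserved.

\subsection{The modulated energy}
Let $u(t)$ be the left-hand side of \eqref{t2b}. Gauss's law gives
\[
\tfrac12\|E_\eps\|_{L^2}^2=\tfrac12\|E\|_{L^2}^2+\tfrac12\|E_\eps-E\|_{L^2}^2+\int\phi\,(\rho_\eps-\rho)\,dx ,
\]
and the last term vanishes at $t=0$. We insert this in \eqref{energy}, and use $e_\eps\le|\xi|^2/2$ at $t=0$ together with the conservation of the energy of $f$. We obtain
\begin{equation}\label{mod}
\tfrac12u(t)^2\le\tfrac12w_\eps^2+\int\Big(\frac{|\xi|^2}2+\phi\Big)df(t)-\int(e_\eps+\phi)\,df_\eps(t).
\end{equation}
Since $e_\eps$ is convex and nonnegative,
\[
e_\eps(\xi)-e_\eps(\xi')\le\min\big(|\xi||\xi-\xi'|,\tfrac12|\xi|^2\big).
\]
With \eqref{v}, this gives, for $z=(x,\xi)$ and $z'=(x',\xi')$,
\[
\tfrac12|\xi|^2+\phi(t,x)-e_\eps(\xi')-\phi(t,x')\le\eps^2|\xi|^4+C\jb\xi^2\min(1,|z-z'|).
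\]
We integrate against a coupling of $f(t)$ and $f_\eps(t)$, and apply H\"older's inequality with exponents $3$ and $3/2$. Then \eqref{mod} becomes
\[
u(t)^2\le w_\eps^2+C\eps^2+C\,\Wt_{3/2}(f_\eps(t),f(t)).
\]
Let $u_*=\sup_{t\le T}u(t)$, which is finite, and let $s=u_*+\eps$. Since $b_\eps\le u_*$, we have $\delta_\eps\le\eps s$. Theorem~\ref{theo1} and Young's inequality give
\[
u_*^2\le w_\eps^2+C\eps^2+L_\eps\big(\eps s+\eps^{1/2}s^{3/2}\big)\le w_\eps^2+\tfrac14s^2+L_\eps\eps^2 .
\]
As $s^2\le2u_*^2+2\eps^2$, we get $u_*^2\le2w_\eps^2+L_\eps\eps^2$, which implies \eqref{t2b}. In particular $\delta_\eps\le L_\eps\,\eps(w_\eps+\eps)$, and \eqref{main} gives \eqref{t2a}.

If $f^0\in C^1_c$, Theorem~\ref{theo1}(iii) allows us to replace $L_\eps$ by $C$ throughout. Applying it once more with $p=2$ gives \eqref{t2c}. \qed

\section{Optimality: proof of Theorem~\ref{theo3}}\label{sec5}

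\subsection{An initial layer in the whole space}
The magnetic field leaves the support of $f^0$ in a time of order $\eps$. The canonical momentum has no time to change, so the particles receive the impulse $\eps A(0,x)$. We now make this precise.

Let $U\in C_c^\infty$ be divergence free, supported in $\{|x|<2\}$ and equal to $(1,0,0)$ on $\{|x|\le1\}$. For instance, take the curl of $(0,0,\chi(x)x_2)$ with a cut-off function $\chi$. We use the notation of Section~\ref{sec3}; here $A(0)=NU$ and $\partial_tA(0)=0$.

For $1\le N\le1/\eps$ we have $\mathcal E(0)\le CN^2$, so $b\le CN$ and $\eps b\le C$. If $|\xi|\ge N$, then
\[
e_\eps(\xi)\ge\frac{|\xi|^2}{2+\eps|\xi|}\ge\frac{N|\xi|}3 .
\]
Hence $\int|\xi|\,df_\eps\le CN$. By \eqref{43} and interpolation with $L^1$,
\begin{equation}\label{65}
\|\rho_\eps(t)\|_{L^{6/5}}\le\|\rho_\eps(t)\|_{L^{4/3}}^{2/3}\le C\sqrt N .
\end{equation}

Let $\varphi\in C_c^\infty$ be supported in $\{|x|\le2,\,|\xi|\le3\}$ and equal to $\xi_1$ on $\{|x|\le1,\,|\xi|\le2\}$. Since $\eps N\le1$,
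\[
\int\varphi\,dg(0)=\int\varphi\,df^0+\eps N .
\]
The function $g$ is bounded by $\|f^0\|_{L^\infty}$, and $|V|\le3+\eps|A|$ on the support of $\varphi$. By \eqref{eqg} and \eqref{pot},
\[
\Big|\frac d{dt}\int\varphi\,dg\Big|\le C\int_{|x|\le2}\Big(|K*\rho_\eps|+(1+\eps H)(1+\eps|A|)\Big)dx\le C .
\]
Here the first term is bounded because $\rho_\eps$ has mass one and $K$ is locally integrable. Likewise $|\frac d{dt}\int\varphi\,df|\le C$. At time $t_\eps=5\eps$, using \eqref{shift} to compare $g$ with $f_\eps$, we find
\begin{equation}\label{low}
\int\varphi\,d(f_\eps-f)(t_\eps)\ge\eps N-C\eps-C\eps\|A(t_\eps)\|_{L^2(|x|\le2)} .
\end{equation}

By Amp\`ere's law, $\eps^2\partial_t^2A-\Delta A=\eps j_\eps^\perp$. By Huygens' principle, the free wave with data $(NU,0)$ is supported in $\{3\le|x|\le7\}$ at time $t_\eps$. The Duhamel term is
\[
\int_0^{t_\eps}|\nabla|^{-1}\sin\Big(\frac{(t_\eps-s)|\nabla|}\eps\Big)j_\eps^\perp(s)\,ds .
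\]
Its $L^2$ norm is at most $Ct_\eps\sup_s\|j_\eps(s)\|_{L^{6/5}}$. By $|j_\eps|\le\rho_\eps/\eps$ and \eqref{65}, this is at most $C\sqrt N$. So the right-hand side of \eqref{low} is at least $\eps N-C\eps\sqrt N$, which exceeds $\eps N/2$ for $N\ge N_0$. With \eqref{dual}, this proves (a).

\subsection{Homogeneous solutions on the torus}
Let $\mu\in C_c^\infty(\R^3)$ be a probability density with
\[
\int\xi\,\mu\,d\xi=0,\qquad \mathbf m:=\frac12\int|\xi|^2\xi\,\mu\,d\xi\ne0 .
\]
Then $f=f^0=\mu(\xi)$ is a stationary solution of \eqref{vp}. Let $y(t)\in\R^3$ solve
\[
\ddot y=-\int v(\xi+y)\,\mu(\xi)\,d\xi,\qquad y(0)=\dot y(0)=0 .
\]
Then $(f_\eps,E_\eps,B_\eps)=(\mu(\xi-y),\dot y,0)$ solves \eqref{vm}, conserves the energy, and has $w_\eps=0$. By conservation of energy, $y$ is bounded on $[0,T]$ uniformly in $\eps$.

On bounded sets, $v(\xi)=\xi-\frac{\eps^2}2|\xi|^2\xi+O(\eps^4)$. Therefore
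\[
\ddot y+y=\eps^2\mathbf m+O(\eps^2|y|+\eps^4).
\]
This gives first $y=O(\eps^2)$, and then $y(t)=\eps^2(1-\cos t)\,\mathbf m+O(\eps^4)$. We apply \eqref{dual} to a bounded Lipschitz function equal to $\mathbf m\cdot\xi$ on a large ball, and obtain
\[
\Wt_1(f_\eps(t),f(t))\ge c\,\eps^2(1-\cos t)-C\eps^4 .
\]
This proves (b). \qed

\end{document}
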